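# Asymptotics of the Bootstrap for Matching on the Estimated Propensity Score

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference after propensity score matching is often based on resampling the units, refitting the score and matching again. For a fixed number of matches this bootstrap has no limit theory, and the known counterexample to its consistency involves no estimated score. We derive the joint limit of the matching estimator and its bootstrap distribution, for the average treatment effect and the average treatment effect on the treated. The bootstrap distribution is asymptotically normal with an explicit variance, but it is centred at a different and strictly more precise estimator. Although the bootstrap is inconsistent, Efron's percentile interval is always asymptotically conservative. So is the bootstrap standard error with two or more matches. With one match, the standard error is asymptotically too small by less than 4.4% in the worst case, whereas the basic bootstrap interval always undercovers.

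## 1. Introduction

Nearest neighbour matching on the propensity score (Rosenbaum and Rubin, 1983) imputes a unit's missing potential outcome from the $M$ units of the other treatment group with the closest scores. In applications $M$ is small, most often one, and the score comes from a logit or probit fit. A common way to quantify uncertainty is the bootstrap of Efron (1979), with the score refitted and the matches recomputed in each resample. Abadie and Imbens (2008) showed by example that the bootstrap can overstate or understate the variance of a matching estimator. It has nevertheless done well in simulations with estimated scores (Hill and Reiter, 2006; see Stuart, 2010). To our knowledge, neither the limit of this procedure nor the coverage of its intervals is known.

We determine both, for every fixed $M$, for the Average Treatment Effect (ATE) and the Average Treatment Effect on the Treated (ATT). The resulting coverage guarantees hold for every model that satisfies our assumptions.

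The closest earlier work is Abadie and Imbens (2008). They compute the expected bootstrap variance for $M=1$ in one family of models, with a uniform scalar covariate and a constant propensity score. Lin and Han (2024) prove bootstrap consistency for matching on covariates when $M$ diverges. For fixed $M$, valid procedures have been obtained by changing the resampling scheme: see Otsu and Rai (2017) for covariates, and Adusumilli (2018) and Bodory et al. (2024) for propensity scores. None of these results describes the ordinary bootstrap with fixed $M$ and a refitted score.

The variance of the estimator itself is due to Abadie and Imbens (2016), and to He and Han (2024) for diverging $M$. These papers round the estimated parameter to a grid, because matches are unstable under small changes of the parameter; see also arXiv:2612.14032. This instability is what determines the behaviour of the bootstrap, so we do not round.

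Our main tool comes from the study of caliper matching by Kormos, van der Pas and van der Vaart (2023). They observe that a window on the score holding logarithmically many units is narrow enough to make the bias negligible. By ratio bounds for empirical measures, it is also wide enough to contain both treatment groups everywhere. We impose such a caliper on nearest neighbour matching as a proof device. It never binds, uniformly in the parameter, yet it gives the estimator a deterministic range of interaction. Refitting the score tilts the windows by an angle of order $n^{-1/2}$, which far exceeds their width. A typical unit therefore has entirely new neighbours in each resample.

This has two consequences. First, the bootstrap averages out the noise of the particular matches, much as in bagging (Bühlmann and Yu, 2002). Its centre has the variance that corresponds to $M=\infty$. Second, repeated units inflate the matching noise within a resample, as they inflate the degenerate part of a U-statistic in Cattaneo, Crump and Jansson (2014). We compute both effects exactly.

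We assume a correctly specified single-index score, bounded covariates of which at least two are continuous, and Lipschitz outcome regressions. Section 2 sets out the model and the procedure, Section 3 states the results, and Section 4 concludes. Appendix A computes the constants, and Appendix B contains the remaining proofs.

## 2. Preliminaries

### 2.1. Framework

Let $D\in\{0,1\}$ be the treatment, $Y^0,Y^1$ the potential outcomes, $Y=Y^D$ the outcome, and $X\in\mathbb R^k$ the covariates. We observe an i.i.d. sample $(Y_i,D_i,X_i)$, $i\in[n]$. Both estimands have the form
$$\tau=\mathbb E[\ell(D)(Y^1-Y^0)],$$
with $\ell\equiv1$ for ATE and $\ell(d)=d/\mathbb P(D=1)$ for ATT. The following assumptions are in force throughout.

**Assumption 1 (Unconfoundedness).** For $d\in\{0,1\}$, $Y^d$ is independent of $D$ given $X$.

**Assumption 2 (Propensity Score).** We have $\pi(X):=\mathbb P(D=1\mid X)=g(\theta_0^\top X)$, with $\theta_0$ interior to a compact set $\Theta$. The known link $g:\mathbb R\to(0,1)$ is three times continuously differentiable, with $g'>0$. The matrix $\mathbb E XX^\top$ is invertible.

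**Assumption 3 (Covariates).** We have $X=(X^c,X^o)$, where $X^o$ takes finitely many values and $X^c$ has dimension at least two. The coefficient vector $\theta_0^c$ of $X^c$ is nonzero. Given $X^o$, the support of $X^c$ is compact and convex with nonempty interior. On this support, $X^c$ has a Lipschitz density bounded away from zero.

**Assumption 4 (Outcome).** The functions $m_d(x)=\mathbb E[Y\mid D=d,X=x]$ are Lipschitz, $\mathbb V[Y\mid D,X]>0$ almost surely, and $\mathbb E[|Y|^p\mid D,X]$ is bounded for every $p$.

Intercepts, dummy variables and heteroskedastic errors are allowed. The density of the score may vanish at the ends of its support.

### 2.2. Matching Estimator and Its Bootstrap

A vector $w$ of nonnegative integers describes a data set containing $w_i$ copies of unit $i$. Given $\theta$, unit $i$ is matched to the $M$ copies in the other treatment group that are closest to it in $g(\theta^\top X)$. Ties between distinct units are broken by a fixed ordering of the covariate space. Copies count as separate units, so there are exactly $M$ matches. For $M=1$, this agrees with averaging over all tied copies.

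Let $\omega_{ij}(\theta,w)$ be the fraction of the matches of $i$ that are copies of $j$, and put
$$\hat\tau(\theta,w)=\frac{\sum_iw_i\ell(D_i)(2D_i-1)\big(Y_i-\sum_j\omega_{ij}(\theta,w)Y_j\big)}{\sum_iw_i\ell(D_i)}.$$
Set $\hat\tau(\theta,w)=0$ if a group has fewer than $M$ copies. Let $\hat\theta(w)$ be a measurable maximiser over $\Theta$ of the likelihood of the treatments in this data set.

The matching estimator and its bootstrap replicates are
$$\hat\tau=\hat\tau(\hat\theta(W^0),W^0),\qquad \tau_b^*=\hat\tau(\hat\theta(W^b),W^b),\quad b\ge1.$$
Here $W^0=(1,\dots,1)$, and $W^1,W^2,\dots$ are multinomial $(n;1/n,\dots,1/n)$ vectors, independent of each other and of the sample. We write $\mathbb P^*$ for probability given the sample, and $Q_n(p)$ for the $p$-quantile of $\tau_1^*$ under $\mathbb P^*$. The bootstrap median is $\bar\tau=Q_n(1/2)$.

## 3. Asymptotics

We introduce the caliper (Section 3.1), derive the limit of the bootstrap (Section 3.2), compare the variances (Section 3.3), and deduce the coverage of the usual intervals (Section 3.4).

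### 3.1. A Caliper That Never Binds

Fix a small ball $\mathcal B$ around $\theta_0$. For $\theta\in\mathcal B$, let $F_\theta$ be the distribution function of $\theta^\top X$, so that $U_i(\theta)=F_\theta(\theta^\top X_i)$ is uniform. On this scale we use the caliper
$$\delta_n=(\log n)^2/n.$$
Define $\tilde\omega_{ij}$ like $\omega_{ij}$, except that only units with $|U_j(\theta)-U_i(\theta)|\le\delta_n$ are eligible. If fewer than $M$ copies are eligible, each receives weight $1/M$. The total weight of unit $j$ as a match is
$$K_j(\theta,w)=\sum_iw_i\tilde\omega_{ij}(\theta,w).$$

With $\mu_\theta^d(t)=\mathbb E[Y\mid D=d,\theta^\top X=t]$, let
$$\xi(\theta)=\ell(D)\big\{(2D-1)(Y-\mu_\theta^{1-D}(\theta^\top X))-\tau\big\},$$
$$\varepsilon(\theta)=\ell(1-D)(2D-1)\big(Y-\mu_\theta^D(\theta^\top X)\big).$$
In the manner of Abadie and Imbens (2006), we compare
$$S_n(\theta,w)=\frac{\hat\tau(\theta,w)-\tau}{\sqrt n}\sum_iw_i\ell(D_i)\quad\text{with}\quad T_n(\theta,w)=\frac1{\sqrt n}\sum_i\big\{w_i\xi_i(\theta)+K_i(\theta,w)\varepsilon_i(\theta)\big\}.$$
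Call $w$ *admissible* if $\max_iw_i\le\log n$ and at least $n/2$ of its entries are positive.

**Proposition 1 (Caliper Representation).** Let $w$ be any deterministic sequence of admissible vectors. With probability tending to one, $\omega_{ij}(\theta,w)=\tilde\omega_{ij}(\theta,w)$ for all $i,j$ and all $\theta\in\mathcal B$. Moreover,
$$\sup_{\theta\in\mathcal B}|S_n(\theta,w)-T_n(\theta,w)|=o_P(1).$$

**Proposition 2 (Stability).** Fix $\eta\in(0,1)$ and $R<\infty$. If the deterministic admissible vectors $w,w'$ differ in at most $2n^{1-\eta}$ entries, then
$$\sup_{|\theta-\theta_0|\le R/\sqrt n}|T_n(\theta,w)-T_n(\theta,w')|=o_P(1).$$

### 3.2. Limit of the Bootstrap

Write $\xi=\xi(\theta_0)$ and $\varepsilon=\varepsilon(\theta_0)$. Let $r$ be the odds against the observed treatment, so that $r=(1-\pi(X))/\pi(X)$ if $D=1$ and $r=\pi(X)/(1-\pi(X))$ if $D=0$. Let $s$ be the likelihood score at $\theta_0$, let $\mathcal I=\mathbb E ss^\top$, and let $\Pi$ be the $L^2$ projection onto the span of the coordinates of $s$. Define
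$$\varphi=\xi+r\varepsilon-\Pi[(1+r)\varepsilon],$$
$$V_\infty=\mathbb E\varphi^2,\quad V_1=\mathbb E[r\varepsilon^2],\quad V_2=\mathbb E[r^2\varepsilon^2],\quad V_3=\mathbb E[(\varphi-r\varepsilon)r\varepsilon].$$
The first three are positive by Assumption 4. Finally, put
$$V=V_\infty+\frac{V_1}M+\frac{V_2}{2M},\qquad V^*=V_\infty+2\beta_MV_1+\alpha_MV_2-2\gamma_MV_3.\tag{1}$$
Here $V$ is the variance of Abadie and Imbens (2016), and $V_\infty$ is its limit as $M\to\infty$. The constants in $V^*$ depend only on $M$ and are given by (2) in Appendix A. Their first values are as follows.

| $M$ | $\alpha_M$ | $\beta_M$ | $\gamma_M$ |
|---|---|---|---|
| 1 | 0.373 | 1 | 0.418 |
| 2 | 0.287 | 0.709 | 0.249 |
| 3 | 0.236 | 0.537 | 0.167 |

**Theorem 1 (Joint Limit of the Replicates).** For fixed $M$ and $B$,
$$\sqrt n\,(\hat\tau-\tau,\ \tau_1^*-\tau,\dots,\tau_B^*-\tau)\rightsquigarrow(Z+Z_0,\ Z+Z_1,\dots,Z+Z_B),$$
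where $Z,Z_0,Z_1,\dots,Z_B$ are independent centred normal variables with variances $V_\infty,\ V-V_\infty,\ V^*,\dots,V^*$.

The replicates share $Z$ with the estimator, but they do not share $Z_0$.

**Theorem 2 (Bootstrap Distribution).** For fixed $M$,
$$\sup_x\Big|\mathbb P^*\big(\sqrt n(\tau_1^*-\bar\tau)\le x\big)-\Phi\big(x/\sqrt{V^*}\big)\Big|\xrightarrow{P}0,\qquad \sqrt n\,(\bar\tau-\tau,\ \hat\tau-\bar\tau)\rightsquigarrow(Z,Z_0).$$

Since $V>V_\infty$, the bootstrap law of $\sqrt n(\tau_1^*-\hat\tau)$ has a random limit. The bootstrap is therefore inconsistent in every model we consider. At the same time, its median has a strictly smaller asymptotic variance than $\hat\tau$.

### 3.3. Variance Comparison

**Theorem 3 (Ordering of the Variances).** Let $\rho=\frac e{e-1}-\frac23=0.9153\ldots$. For both ATE and ATT:

1. $V^*>V_\infty$ for every $M\ge1$.
2. $V^*>V$ for every $M\ge2$.
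3. If $M=1$, then $\rho V<V^*<4V-3V_\infty$, and $\rho$ cannot be replaced by a larger constant.

For ATT with $M=1$, we also have $V^*>V$ whenever $\pi(X)\le6/7$ almost surely.

### 3.4. Confidence Intervals

Fix $z>0$, so that the nominal level is $2\Phi(z)-1$. The percentile, basic and standard error intervals are
$$I_{\rm p}=[Q_n(\Phi(-z)),\,Q_n(\Phi(z))],\qquad I_{\rm b}=2\hat\tau-I_{\rm p},\qquad I_{\rm s}=[\hat\tau-z\hat\sigma,\ \hat\tau+z\hat\sigma],$$
where $\hat\sigma$ is the standard deviation of $\tau_1^*$ under $\mathbb P^*$.

**Corollary 1 (Coverage).** Let $\mathsf c(v)=2\Phi(z\sqrt{V^*/v})-1$. Then
$$\mathbb P(\tau\in I_{\rm p})\to\mathsf c(V_\infty),\qquad \mathbb P(\tau\in I_{\rm b})\to\mathsf c(4V-3V_\infty),\qquad \liminf_n\mathbb P(\tau\in I_{\rm s})\ge\mathsf c(V).$$
The last probability converges to $\mathsf c(V)$ if $\hat\sigma$ is replaced by the bootstrap interquartile range divided by $2\Phi^{-1}(3/4)$. Consequently, in the limit:

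1. $I_{\rm p}$ is conservative for every $M$.
2. $I_{\rm s}$ is conservative for $M\ge2$. For $M=1$ its coverage exceeds $2\Phi(z\sqrt\rho)-1$, which is 93.9% at nominal level 95%.
3. $I_{\rm b}$ undercovers for $M=1$.

**Example 1 (Pure Noise).** Consider ATT with $M=1$, a standard normal outcome independent of $(D,X)$, and $\pi(X)$ close to $1/2$. Then $(V_\infty,V,V^*)\approx(4,7,8.75)$. At nominal level 95%, the three values in Corollary 1 are about 99.6% for $I_{\rm p}$, 85% for $I_{\rm b}$ and 97% for $I_{\rm s}$.

## 4. Conclusion

With a refitted score and a fixed number of matches, the bootstrap does not estimate the law of the matching estimator. It still supports valid inference. Percentile intervals always cover in the limit, and standard error intervals do so up to a small loss that can occur only for $M=1$. Both may be longer than necessary. The basic interval should be avoided.

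Our results do not cover matching without replacement, designs with a single continuous covariate, or, for $M\ge2$, the convention of retaining all copies tied with the $M$th match.

## Appendix A. The Constants

Let $W$ be Poisson(1) and $\bar p_i=\mathbb P(W>i)$. With $0^0=1$ and empty sums equal to zero, define
$$u_j=\sum_{m\ge0}\frac{e^{-m}m^j}{j!},\qquad H_l=\sum_{0\le j<l}u_j,\qquad \Gamma_{l,l'}=\sum_{0\le j<l\wedge l'}u_j(H_{l-j}+H_{l'-j})-H_lH_{l'}.$$
Thus $u_0=1.58198$, $u_1=0.92067$ and $u_2=0.99615$ to five decimals. The constants in (1) are
$$\begin{gathered}\alpha_M=\frac1{M^2}\sum_{i,i'\ge0}\bar p_{i\vee i'}\Big(H_{M-i}H_{M-i'}+\tfrac12\Gamma_{M-i,M-i'}\Big)-2,\\ \beta_M=\frac1{M^2}\sum_{i\ge0}(2i+1)\bar p_iH_{M-i},\qquad\gamma_M=\frac{M+1-H_M}M.\end{gathered}\tag{2}$$
In particular, $\alpha_1=3u_0/2-2$, $\beta_1=1$ and $\gamma_1=2-u_0$, where $u_0=e/(e-1)$.

They arise from the following *local model*, in which $r>0$ is fixed. Place a unit at the origin of the real line. The other units of its group form a Poisson process of rate one. The units of the other group form an independent Poisson process $(x_j)$ of rate $r$. Multiplicities are either all equal to one or i.i.d. Poisson(1). Denote them by $W$ at the origin and by $W_j'$ at $x_j$.

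Let $N(x)$ be the total multiplicity of same-group units strictly between $0$ and $x$. An other-group unit at $x$ gives the origin the weight $a(x)$, and the total weight of the origin is $K$, where
$$a(x)=\frac{\min\{W,(M-N(2x))_+\}}M,\qquad K=\sum_jW_j'a(x_j).$$

**Lemma 1 (Local Moments).** In both cases $\mathbb EK=r$. With unit multiplicities, $\mathbb E(K-r)^2=r/M+r^2/(2M)$. With Poisson multiplicities,
$$\mathbb E[W(K-rW)]=-\gamma_Mr,\qquad\mathbb E(K-rW)^2=2\beta_Mr+(\alpha_M+2\gamma_M)r^2.$$

*Proof.* Let $A=\int a$. Given $W$ and $N$, the variable $K$ has mean $rA$ and variance $r\,\mathbb E[W^2]\int a^2$. Put $R_l^\pm=\int_0^\infty\mathbf 1\{N(\pm x)<l\}\,dx$. Since $Ma(x)=\sum_{0\le i<W}\mathbf 1\{N(2x)<M-i\}$,
$$A=\frac1{2M}\sum_{0\le i<W}(R^+_{M-i}+R^-_{M-i}),\qquad\int a^2=\frac1{2M^2}\sum_{0\le i<W}(2i+1)(R^+_{M-i}+R^-_{M-i}).$$
With unit multiplicities, $R_M^\pm$ are independent Gamma$(M,1)$ variables, which gives the claims in that case.

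With Poisson multiplicities, $N$ is a compound Poisson process on each half-line, and $\int_0^\infty\mathbb P(N(x)=j)\,dx=u_j$. Hence $\mathbb ER_l^\pm=H_l$. Splitting the double integral $R_l^+R_{l'}^+$ along the diagonal and using independent increments gives $\operatorname{Cov}(R_l^+,R_{l'}^+)=\Gamma_{l,l'}$. Therefore $\mathbb EA^2=\alpha_M+2$ and $\mathbb E\int a^2=\beta_M$.

The generating functions
$$\sum_lH_lx^l=\frac x{(1-x)(1-e^{x-1})},\qquad\sum_i\bar p_ix^i=\frac{1-e^{x-1}}{1-x}$$
show that $\sum_i\bar p_iH_{M-i}=M$ and $\mathbb EH_{M-W}=H_M-1$. The first identity gives $\mathbb EA=1$. Because $\mathbb E[W\mathbf 1\{W>i\}]=\bar p_i+\mathbb P(W=i)$, the two together give $\mathbb E[AW]=2-\gamma_M$. The stated moments follow. ∎

**Lemma 2 (Inequalities for the Constants).** For all $M$, $\gamma_M>0$. For $M\ge2$,
$$\alpha_M>\frac1{2M},\qquad 2\beta_M-\tfrac52\gamma_M>\frac1M.$$

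*Proof.* For $M\le3$, use the tabulated values of (2).

For larger $M$, start from the partial fraction expansion, summed symmetrically,
$$\sum_ju_jx^j=\frac1{1-e^{x-1}}=\frac12+\sum_{m\in\mathbb Z}\frac1{1+2\pi\mathrm im-x}.$$
It gives $\sum_j(u_j-1)=1/2$, and $u_j-1=\sum_{m\ne0}(1+2\pi\mathrm im)^{-j-1}$ for $j\ge1$. Thus, for $l\ge1$,
$$H_l=l+\tfrac12+\epsilon_l,\qquad\epsilon_l=-\sum_{m\ne0}\frac{(1+2\pi\mathrm im)^{-l}}{2\pi\mathrm im}.$$
We have $\epsilon_1>0$, and $|\epsilon_l|\le2\sum_{m\ge1}(2\pi m)^{-l-1}\le0.01\cdot6^{2-l}$ for $l\ge2$. Also $u_j\le1.6$ for all $j$.

For $2\le l\le l'$, substitute these expressions and use $\sum_{j<l}(l-j)u_j=\sum_{i=1}^lH_i$. This gives
$$\Gamma_{l,l'}=2l+\tfrac14+2\sum_{i=1}^l\epsilon_i-(l-\tfrac12)\epsilon_l+\sum_{j<l}u_j(\epsilon_{l-j}+\epsilon_{l'-j})-H_l\epsilon_{l'}.$$
The last four terms are at least $-0.024$, $-0.03$, $-0.04$ and $-0.03$, respectively. Moreover, $\Gamma_{1,l'}=u_0^2>2$. Hence $\Gamma_{l,l'}\ge2(l\wedge l')$ and $H_l\ge l$ for all integers $l,l'$, the nonpositive cases being trivial.

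The factorial moments of $W$ all equal one, so $\sum_{i\ge0}(2i+1)\bar p_i(M-i)=2M-13/6$. It follows that
$$M^2\beta_M\ge2M-\tfrac{13}6,\qquad M^2\,\mathbb E\mathbb V[A\mid W]\ge2M-\tfrac{13}6.$$
Furthermore, $\mathbb V\mathbb E[A\mid W]\ge\operatorname{Cov}(A,W)^2=(1-\gamma_M)^2$, and $M\gamma_M=1/2-\epsilon_M$. Since $\alpha_M=\mathbb VA-1$, we obtain for $M\ge4$ that
$$M^2\alpha_M\ge M+2M\epsilon_M+(\tfrac12-\epsilon_M)^2-\tfrac{13}6>M-2\ge M/2.$$
For the same $M$, we have $M\beta_M>1.4$ and $0<M\gamma_M<0.51$. This proves the remaining claims. ∎

## Appendix B. Proofs

We prove the main results first and the supporting Lemmas 3–5 afterwards. The constants $c,C>0$, and those implicit in $\lesssim$, do not depend on $n$.

We use the following ratio bound, a consequence of the Vapnik–Chervonenkis relative deviation inequalities (Boucheron, Bousquet and Lugosi, 2005, Theorem 5.1). For an i.i.d. sample of size $m$, with probability at least $1-1/m$, the number $\#E$ of observations in $E$ satisfies
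$$\tfrac12m\,\mathbb P(E)-C\log m\le\#E\le2m\,\mathbb P(E)+C\log m\tag{3}$$
simultaneously for all $E$ in a given VC class. Our class consists of the sets on which $\theta^\top X$ lies in an interval and $(D,X^o)$ lies in a given set, with $\theta$ arbitrary.

**Proof of Proposition 1.** Apply (3) to the whole sample and to the units with $w_i>0$. The propensity score is bounded away from zero and one. Hence, with probability tending to one, for every $\theta\in\mathcal B$ and every subinterval of $[0,1]$ of length $\delta_n$:

- at most $C(\log n)^2$ of the $U_i(\theta)$ lie in the interval;
- at least $M$ units of each group with $w_i>0$ have $U_i(\theta)$ in the interval.

A unit outside the caliper of $i$ is then separated from $i$ by $M$ eligible units. Thus $\omega_{ij}=\tilde\omega_{ij}$.

Put $t_i=\theta^\top X_i$. On the same event,
$$S_n-T_n=\frac1{\sqrt n}\sum_iw_i\ell(D_i)(2D_i-1)\sum_j\omega_{ij}\big\{\mu_\theta^{1-D_i}(t_i)-\mu_\theta^{1-D_i}(t_j)\big\}.$$
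Matched units are $O((\log n)^2)$ ranks apart. Telescoping over the order statistics gives
$$|S_n-T_n|\lesssim\frac{(\log n)^3}{\sqrt n}\sum_{d}\sum_{l<n}\big|\mu_\theta^d(t_{(l+1)})-\mu_\theta^d(t_{(l)})\big|.$$

Let $f_\theta$ be the density of $\theta^\top X$, and take $x=n^{-k/(2k+1)}$. By Lemma 3(i), the terms for which $f_\theta>x$ at both points sum to $O(1/x)$. By Lemma 3(ii) and (3), there are $O(nx^{1+1/k})=O(1/x)$ other terms, and each is bounded. These bounds are uniform in $\theta$. Since $k/(2k+1)<1/2$, the claim follows. ∎

**Proof of Proposition 2.** Cover the parameter ball by a grid of mesh $n^{-4}$, with $O(n^{4k})$ points.

*Grid points.* Fix a grid point $\theta$. By Lemma 3(iv) and Rosenthal's inequality, $\sum_i(w_i-w_i')\xi_i(\theta)$ has $L^p$ norm $O(n^{(1-\eta)/2}\log n)$ for every $p$.

Next, $K_j(\theta,w)$ and $K_j(\theta,w')$ can differ only if $U_j(\theta)$ is within $2\delta_n$ of a unit whose multiplicity has changed. On the event that the upper count bound in the preceding proof holds at $\theta$,
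$$\sum_j\{K_j(\theta,w)-K_j(\theta,w')\}^2\le n^{1-\eta}(\log n)^C.$$
Ties have probability zero at a fixed $\theta$. This event and the $K_j$ are therefore determined by $(\theta^\top X_i,D_i)_{i\in[n]}$. Given these variables, the $\varepsilon_j(\theta)$ are independent and centred, with bounded moments of every order.

Apply Rosenthal's and Markov's inequalities with $p$ large, followed by a union bound. As the count bound holds at all $\theta$ simultaneously with probability tending to one, we get $|T_n(\theta,w)-T_n(\theta,w')|\le n^{-\eta/4}$ on the whole grid with probability tending to one.

*Other points.* By Proposition 1, it suffices to compare $S_n(\theta',w)$ with $S_n(\theta,w)$, where $\theta$ is the grid point nearest to $\theta'$, and to do the same for $w'$. Write $\pi_i=g(\theta^\top X_i)$. Call three distinct units $(i,j,j')$ a *near tie* if
$$\big||\pi_i-\pi_j|-|\pi_i-\pi_{j'}|\big|\le Cn^{-4}.$$
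The $\pi_i$ have a bounded density, so $m$ disjoint near ties exist with probability $O(n^{3m-4m})$. Take $m=4k+1$. With probability tending to one, each grid point then has a set of at most $3m$ units that meets all its near ties.

Suppose that the matches of $i$ differ between $\theta$ and $\theta'$. Then a match $j$ at $\theta$ and a match $j'$ at $\theta'$ have exchanged order, so $(i,j,j')$ is a near tie. By the count bound, each of the at most $3m$ exceptional units is a match for $O((\log n)^2)$ units at either parameter. Hence only $O((\log n)^2)$ units change their matches, and
$$|S_n(\theta',w)-S_n(\theta,w)|\lesssim n^{-1/2}(\log n)^3\max_i|Y_i|=o_P(1)$$
uniformly in $\theta'$. ∎

**Proof of Theorem 1.** We set aside a small block of units, use it to smooth the estimated parameters, and invert a Fourier transform. Related devices appear in the conditional limit theorems of Le Cam (1958) and Holst (1981).

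*Reduction.* Let $\kappa=k(B+1)$ and $\eta=1/(9(\kappa+3))$. Let $\mathcal J$ consist of the last $n_0=\lfloor n^{1-\eta}\rfloor$ units.

For $b\ge1$, realise $W^b$ as the counts of the first $n$ terms of an i.i.d. uniform sequence in $[n]$. Let $\tilde W^b$ count the terms of the same sequence up to an independent Poisson$(n)$ index. Then the $\tilde W_i^b$ are i.i.d. Poisson(1), and $\sum_i|W_i^b-\tilde W_i^b|=O_P(\sqrt n)$.

Put $\tilde W^0=W^0$, $\tilde W_i=(\tilde W_i^b)_{b=0}^B$ and $O_i=(Y_i,D_i,X_i,\tilde W_i)$. With $w_i^b=\tilde W_i^b\mathbf 1\{i\notin\mathcal J\}$, define for $h=(h^0,\dots,h^B)\in\mathbb R^\kappa$
$$T(h)=\big(T_n(\theta_0+h^b/\sqrt n,\,w^b)\big)_{b=0}^B,\qquad L_n=\frac1{\sqrt n}\sum_{i\notin\mathcal J}\tilde W_i\otimes\mathcal I^{-1}s_i,$$
where $T_n$ is set to zero outside $\mathcal B$. Both are functions of the i.i.d. variables $(O_i)_{i\notin\mathcal J}$.

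Let $\hat h^b=\sqrt n(\hat\theta(W^b)-\theta_0)$, which is $O_P(1)$. The vectors $W^b,w^b$ are independent of the sample, and they satisfy the conditions of Propositions 1 and 2 with probability tending to one. Also $n^{-1}\sum_iW_i^b\ell(D_i)\to1$ in probability. It is therefore enough to find the limit of $T(\hat h)$. By Lemma 5, we may replace $T(\hat h)$ by $T(L_n+\Xi_n)$, with $\Xi_n$ independent of $(T,L_n)$.

*Inversion.* Let $\psi_n$ and $\hat\psi_n$ be the density and characteristic function of $\Xi_n$. For $t\in\mathbb R^{B+1}$, we have $\mathbb Ee^{\mathrm it^\top T(L_n+\Xi_n)}=\int\Psi_n(t,h)\,dh$, where
$$\Psi_n(t,h)=\mathbb E\big[e^{\mathrm it^\top T(h)}\psi_n(h-L_n)\big]=\frac1{(2\pi)^\kappa}\int e^{-\mathrm iv^\top h}\hat\psi_n(v)\,\mathbb Ee^{\mathrm it^\top T(h)+\mathrm iv^\top L_n}\,dv.$$

Fix an $h$ to which Lemma 4 applies. Replace $(T(h),L_n)$ in the last integral by a normal vector with the same mean and covariance. By Lemmas 4 and 5, the error is at most
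$$Cn^{-1/8}\int(1+|v|)^3e^{-cn^{-2\eta}|v|^2}dv\lesssim n^{-1/8+\eta(\kappa+3)}\to0.$$
The covariance of $L_n$ has an invertible limit, so the normal characteristic function is bounded by $Ce^{-c|v|^2}$. Also $\hat\psi_n\to1$ pointwise. In the notation of Lemmas 3 and 4, dominated convergence gives
$$\Psi_n(t,h)\to\exp\Big(\mathrm i\sum_bt_b\dot\tau^\top h^b\Big)\,\mathbb E\big[e^{\mathrm it^\top G}\mid L=h\big]\,p_L(h),$$
where $p_L$ is the density of $L$.

Now $|\Psi_n(t,h)|\le\Psi_n(0,h)$. The probability densities $\Psi_n(0,\cdot)$ converge almost everywhere to $p_L$, and hence in $L^1$ by Scheffé's lemma. We may therefore integrate over $h$, which yields
$$T(\hat h)\rightsquigarrow(G^b+\dot\tau^\top L^b)_{b=0}^B.$$

*Covariance.* We have $\dot\tau^\top\mathcal I^{-1}s=-\Pi[(1+r)\varepsilon]$. The limit is thus centred normal, with the covariance matrix of
$$\big(\tilde W^b\varphi+(K^b-r\tilde W^b)\varepsilon\big)_{b=0}^B.$$
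Given $(Y,D,X)$, these coordinates are independent with mean $\varphi$. All off-diagonal entries therefore equal $V_\infty$. By Lemma 1, the diagonal entry for $b=0$ is $V$. For $b\ge1$ it is
$$2V_\infty-2\gamma_M\mathbb E[\varphi r\varepsilon]+2\beta_MV_1+(\alpha_M+2\gamma_M)V_2=V_\infty+V^*.\qquad∎$$

**Proof of Theorem 2.** We pass from joint to conditional convergence, as in Bücher and Kojadinovic (2019). Let $\mathbb Q_n$ be the law of $\sqrt n(\tau_1^*-\tau)$ under $\mathbb P^*$, and let $\mathbb Q=\mathcal N(Z,V^*)$. The replicates are conditionally i.i.d. For bounded continuous $f_0,\dots,f_B$, Theorem 1 therefore gives
$$\mathbb E\Big[f_0(\sqrt n(\hat\tau-\tau))\prod_{b=1}^B\int f_b\,d\mathbb Q_n\Big]\to\mathbb E\Big[f_0(Z+Z_0)\prod_{b=1}^B\int f_b\,d\mathbb Q\Big].$$
The random measures $\mathbb Q_n$ are tight because their means are, and these mixed moments determine any limit law. Hence $(\sqrt n(\hat\tau-\tau),\mathbb Q_n)\rightsquigarrow(Z+Z_0,\mathbb Q)$.

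Weak convergence to a nondegenerate normal law implies convergence of quantiles and uniform convergence of distribution functions. Both claims now follow from the continuous mapping theorem. ∎

**Proof of Theorem 3.** We first bound $V_3$. Put $x=\Pi[r\varepsilon]$ and $y=\Pi\varepsilon$, so that
$$V_3=\mathbb E[\xi r\varepsilon]-\mathbb E[(x+y)x].$$
Conditioning on $(D,\theta_0^\top X)$ shows that $\mathbb E[\xi r\varepsilon]$ equals $V_1$ for ATE and zero for ATT.

The variable $y$ is the product of $D-\pi(X)$ and a function of $X$. Moreover,
$$\mathbb E\big[(D-\pi(X))^2/r\mid X\big]=\pi(X)(1-\pi(X))=\mathbb E\big[(D-\pi(X))^2\mid X\big].$$
Hence $\mathbb E[y^2/r]=\mathbb Ey^2$. By Cauchy–Schwarz, $\mathbb Ey^2=\mathbb E[y\varepsilon]\le(V_1\mathbb Ey^2)^{1/2}$, so $\mathbb Ey^2\le V_1$. Also $\mathbb Ex^2\le V_2$. Since $-y^2/4\le(x+y)x\le(3x^2+y^2)/2$, we conclude that
$$-\tfrac12(V_1+3V_2)\le V_3\le\tfrac54V_1,\qquad\text{and}\qquad V_3\le\tfrac14V_1\ \text{ for ATT}.\tag{4}$$
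It follows that
$$V^*\ge V_\infty+(2\beta_M-\tfrac52\gamma_M)V_1+\alpha_MV_2.$$
Lemma 2 and the values for $M=1$ give parts 1 and 2.

Now let $M=1$. Then $1+\alpha_1=3\rho/2$ and $\gamma_1+\rho-1=1/3$. Expanding $\varphi=r\varepsilon+(\varphi-r\varepsilon)$ gives $V_\infty\ge V_2+2V_3$. Therefore
$$V^*-\rho V\ge(2-\rho)V_1-\tfrac23V_3\ge(\tfrac76-\rho)V_1>0.$$
The lower bound in (4) gives
$$V^*-V_\infty\le(2+\gamma_1)V_1+(\alpha_1+3\gamma_1)V_2<4V_1+2V_2=4(V-V_\infty).$$

For sharpness, let $Y^0=Y^1$ be standard normal and independent of $(D,X)$, and let the intercept of a logit model tend to infinity. Then $x=y=0$ and $V_2\to\infty$, while $V_1$, $V_3$ and $V_\infty-V_2$ stay bounded. Thus $V^*/V\to(1+\alpha_1)/(3/2)=\rho$.

Finally, for ATT, $\varepsilon$ vanishes on treated units. So $\pi(X)\le6/7$ implies $V_2\le6V_1$, and (4) gives
$$V^*-V\ge\{1-\gamma_1/2-6(1/2-\alpha_1)\}V_1>0.\qquad∎$$

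**Proof of Corollary 1.** By Theorem 2, for each $p\in(0,1)$,
$$Q_n(p)=\bar\tau+\Phi^{-1}(p)\sqrt{V^*/n}+o_P(n^{-1/2}).$$
After scaling by $\sqrt n$, the errors of the centres of $I_{\rm p}$, $I_{\rm b}$ and $I_{\rm s}$ converge to $Z$, $Z+2Z_0$ and $Z+Z_0$. This gives the exact limits.

The variance is lower semicontinuous under weak convergence, so $n\hat\sigma^2\ge V^*-o_P(1)$; compare Hahn and Liao (2021). This gives the lower bound for $I_{\rm s}$. The numbered statements follow from Theorem 3. ∎

**Lemma 3 (Index Densities).** Let $f_\theta^d$ and $q_\theta^d$ be the densities of $\mathbb P(\theta^\top X\in dt,D=d)$ and $\mathbb E[Y;\theta^\top X\in dt,D=d]$, and take $\mu_\theta^d=q_\theta^d/f_\theta^d$, with $0/0=0$. Uniformly in $\theta\in\mathcal B$:

(i) $f_\theta^d$ and $q_\theta^d$ are bounded and of bounded variation, $f_\theta^d\ge cf_\theta$, and $|\mu_\theta^d|\le C$.

(ii) For $0<x\le1$, the set $\{f_\theta(\theta^\top X)\le x\}$ is covered by boundedly many sets of the class in (3), each of probability $O(x^{1+1/k})$.

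Moreover:

(iii) $f_\theta^d(t)$ and $q_\theta^d(t)$ are jointly continuous at $(\theta_0,t)$ for all but finitely many $t$. As $\theta\to\theta_0$, we have $\xi(\theta)\to\xi$ and $\varepsilon(\theta)\to\varepsilon$ in every $L^p$.

(iv) $\mathbb E\xi(\theta)=\dot\tau^\top(\theta-\theta_0)+o(|\theta-\theta_0|)$, where $\dot\tau=-\mathbb E[(1+r)\varepsilon s]$.

*Proof.* Each value of $X^o$ contributes to $f_\theta^d$ and to $q_\theta^d$ a hyperplane integral, divided by $|\theta^c|$. The integrand $F$ is Lipschitz on a convex body and zero outside it. Such an integral is bounded, and it is jointly continuous except where the hyperplane supports the body.

We have $\|F(\cdot+v)-F\|_1\lesssim|v|$. The hyperplane integrals inherit this bound as functions of $t$, which bounds their variation. The other claims in (i) follow because $m_d$ is bounded and $\pi$ is bounded away from zero and one. Bounded convergence completes (iii).

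For (ii), the volume of a slice of the body is unimodal in $t$, by the Brunn–Minkowski inequality. The body contains the cones from its extreme points over a fixed interior ball. The volume is therefore at least $c\Delta^k$ at distance $\Delta$ from the nearer end of the range of $t$. It is also comparable to the conditional density of $\theta^\top X$ given $X^o$, which is at most $Cf_\theta$. For each value of $X^o$, the set in (ii) thus lies in two intervals of length $O(x^{1/k})$, on which the conditional density is $O(x)$.

For (iv), let $r_\theta$ be the odds $r$ computed from $g(\theta^\top X)$. By Assumption 1,
$$\mathbb E\xi(\theta)=\mathbb E\big[\ell(D)(2D-1)\{m_{1-D}(X)-\mu_\theta^{1-D}(\theta^\top X)\}\big]=-\mathbb E[r\varepsilon(\theta)]=\mathbb E[(r_\theta-r)\varepsilon(\theta)].$$
The second equality reweights one treatment group to the other. The third holds because $r_\theta$ is a function of $(D,\theta^\top X)$. The derivative of $r_\theta$ at $\theta_0$ is $-(1+r)s$, so (iii) finishes the proof. ∎

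**Lemma 4 (Fixed Parameters).** Given $(Y,D,X)$, let $(\tilde W^b,K^b)$, $0\le b\le B$, be independent copies of $(W,K)$ from the local model with rate $r$. Use unit multiplicities for $b=0$ and Poisson multiplicities otherwise. Let $(G^b,L^b)_{b=0}^B$ be centred normal with the covariance of
$$\big(\tilde W^b\xi+K^b\varepsilon,\ \tilde W^b\mathcal I^{-1}s\big)_{b=0}^B.$$
Then $L$ is nondegenerate. For almost every $h$, the mean $e_n$ and covariance $\Sigma_n$ of $(T(h),L_n)$ converge to those of $((G^b+\dot\tau^\top h^b)_b,L)$, and for all $v$,
$$\Big|\mathbb Ee^{\mathrm iv^\top(T(h),L_n)}-e^{\mathrm iv^\top e_n-v^\top\Sigma_nv/2}\Big|\le Cn^{-1/8}(1+|v|)^3.\tag{5}$$

*Proof.* The covariance of $L$ is $\mathbb E[\tilde W_1\tilde W_1^\top]\otimes\mathcal I^{-1}$, which is invertible. Put $\theta^b=\theta_0+h^b/\sqrt n$, and write $U_i^b,K_i^b,\xi_i^b,\varepsilon_i^b$ for the quantities evaluated at $(\theta^b,w^b)$. The means converge by Lemma 3(iv).

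*Normal approximation.* We use the following case of Chatterjee (2008, Theorem 2.5). Let $F$ be a function of i.i.d. variables $O_1,\dots,O_m$, with variance $\sigma^2>0$. Let $\Delta_jF$ be its change when $O_j$ is replaced by an independent copy $O_j'$. Suppose that, for some symmetric relation, $\Delta_i\Delta_jF=0$ whenever neither $O_i$ nor $O_i'$ is related to $O_j$ or $O_j'$. Let $\nu$ be one plus the number of $O_2,\dots,O_{m+4}$ related to $O_1$. Then the Wasserstein distance from $(F-\mathbb EF)/\sigma$ to the standard normal law is at most
$$\frac{C\sqrt m}{\sigma^2}\Big(\mathbb E\max_j|\Delta_jF|^8\Big)^{1/4}(\mathbb E\nu^4)^{1/4}+\frac1{2\sigma^3}\sum_j\mathbb E|\Delta_jF|^3.$$

Take $F=v^\top(T(h),L_n)$. Relate two units if they are within $2\delta_n$ on one of the scales $U^b$. The interaction condition holds because
$$\sum_jK_j^b\varepsilon_j^b=\sum_iw_i^b\sum_j\tilde\omega_{ij}(\theta^b,w^b)\varepsilon_j^b,$$
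and the $i$th term involves only the units in the caliper of $i$.

The largest window count, multiplicity and absolute outcome have $L^p$ norms $n^{o(1)}$ for every $p$. Thus $\|\nu\|_p\le n^{o(1)}$ and $\|\max_j|\Delta_jF|\|_p\le|v|n^{-1/2+o(1)}$. If $\sigma\ge n^{-1/8}$, multiplying the Wasserstein bound by $\sigma$ proves (5). Otherwise, the left side of (5) is at most $2\sigma$.

*One scale.* If a unit uses unit 1 as a match, then fewer than $M$ units of group $D_1$ with positive multiplicity lie between them. Given all the index values, each unit independently has this property with probability at least $c$. So $K_1^b$ is bounded by the total multiplicity over a range of ranks whose length has an exponential tail. All its moments are therefore bounded in $n$.

Condition on $O_1$, and put $t=\theta_0^\top X_1$. Almost surely, $t$ is a continuity point as in Lemma 3(iii), with positive density. Rescale the score differences $g(\theta^{b\top}X_j)-g(\theta^{b\top}X_1)$ by the factor $nf_{\theta_0}^{D_1}(t)/g'(t)$. On bounded windows, the two groups then converge in total variation to independent Poisson processes. Their rates are one and $f_{\theta_0}^{1-D_1}(t)/f_{\theta_0}^{D_1}(t)=r_1$.

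For large $n$, the caliper contains any such window. Moreover, $K_1^b$ is determined by a window holding $M$ units of group $D_1$ with positive multiplicity on each side. Hence $K_1^b$ converges conditionally in law to its counterpart in the local model.

*Two scales.* Since $X^c$ has dimension at least two, for almost every $h$ the continuous parts of $\theta^b$ and $\theta^{b'}$ make an angle of at least $c/\sqrt n$ whenever $b\ne b'$. Let $E$ be the event that units 1 and 2 are within $2\delta_n$ on both scales.

On the index scale, the window around unit 1 has length $F_{\theta^b}^{-1}(U_1^b+2\delta_n)-F_{\theta^b}^{-1}(U_1^b-2\delta_n)$, truncated at the ends of the support. Integrating over $U_1^b$ shows that this length has mean $O(\delta_n)$. It thus exceeds $n^{1/8}\delta_n$ with probability $O(n^{-1/8})$.

If neither of the two lengths exceeds $n^{1/8}\delta_n$, the two slabs intersect in a set of probability $O(\sqrt n\,n^{1/4}\delta_n^2)$. In any case, the intersection has probability at most $4\delta_n$. Therefore
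$$\mathbb P(E)\lesssim n^{3/4}\delta_n^2+n^{-1/8}\delta_n\le n^{-9/8+o(1)}.\tag{6}$$

Given $O_1$, the weight $K_1^b$ depends only on the units in the $b$th slab. The other units in the union of the slabs form a Poisson process, up to a total variation error $O(\delta_n)$. By (6), the pairwise intersections contain none of them with probability tending to one. Hence $K_1^0,\dots,K_1^B$ are asymptotically independent given $O_1$.

Together with the moment bounds and Lemma 3(iii), this shows that the covariance matrix of a single summand of $\sqrt n\,(T(h),L_n)$ converges to the stated one.

*Distinct summands.* It remains to show that the covariance of summands 1 and 2 is $o(1/n)$. The residual $\varepsilon_1^b$ is centred given $(\theta^{b\top}X_1,D_1,\tilde W_1)$ and all other units, and these variables determine $K_1^b$. So $K_1^b\varepsilon_1^b$ is uncorrelated with every function of the other units. Only the terms $\mathbb E[K_1^b\varepsilon_1^bK_2^{b'}\varepsilon_2^{b'}]$ remain. They vanish for $b=b'$, by the same conditioning.

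For $b\ne b'$, let $\check K_1^b$ be computed without unit 2, and $\check K_2^{b'}$ without unit 1. Applying the conditioning once for each unit gives
$$\mathbb E[K_1^b\varepsilon_1^bK_2^{b'}\varepsilon_2^{b'}]=\mathbb E\big[(K_1^b-\check K_1^b)\varepsilon_1^b\,(K_2^{b'}-\check K_2^{b'})\varepsilon_2^{b'}\big].$$
The integrand on the right vanishes outside $E$ and has bounded moments of every order. By (6) and Hölder's inequality, its expectation is $o(1/n)$. ∎

**Lemma 5 (Smoothing the Estimated Parameters).** There is a random vector $\Xi_n=o_P(1)$, independent of $(O_i)_{i\notin\mathcal J}$, with $|\mathbb Ee^{\mathrm iv^\top\Xi_n}|\le\exp(-cn^{-2\eta}|v|^2)$, such that the total variation distance between the laws of
$$\big((O_i)_{i\notin\mathcal J},\ \hat h\big)\quad\text{and}\quad\big((O_i)_{i\notin\mathcal J},\ L_n+\Xi_n\big)$$
tends to zero.

*Proof. A direction of perturbation.* The score is $s=X\lambda_D(\theta_0^\top X)$, with $\lambda_1=g'/g$ and $\lambda_0=-g'/(1-g)$. Let $\dot s$ be its Jacobian with respect to $X^c$.

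Suppose that $v^\top\dot s=0$ almost surely. Then, for both $d$, the function $v^\top x\,\lambda_d(\theta_0^\top x)$ is constant on each conditional support of $X^c$. The ratio $\lambda_0/\lambda_1=-g/(1-g)$ is not constant there, because $\theta_0^c\ne0$. Hence $v^\top X=0$ almost surely, and so $v=0$.

We can therefore choose a function $0\le\chi\le1$, smooth in $x^c$ and vanishing near the boundaries of the supports, such that $\mathbb E[\chi(X)\dot s\dot s^\top]$ is invertible. With $\Lambda_i=\tilde W_i\otimes\dot s_i$, the matrix
$$\Omega=(\mathrm{Id}_{B+1}\otimes\mathcal I^{-1})\,\mathbb E[\chi(X_1)\Lambda_1\Lambda_1^\top]$$
is then invertible too.

Let $\zeta$ be an independent standard normal vector in $\mathbb R^\kappa$. For $i\in\mathcal J$, replace $X_i^c$ by
$$X_i^c+n^{-1/2}\chi(X_i)\Lambda_i^\top\zeta,$$
and denote the resulting value of $\hat h$ by $\hat h(\zeta)$.

*The law hardly changes.* Condition on $\zeta$, on all multiplicities and on $(D_i,X_i^o)_{i\in\mathcal J}$. We may suppose that $|\zeta|\le R$ and that the multiplicities are at most $\log n$. For large $n$, each perturbation is a diffeomorphism of the support. It changes the conditional density of $X_i^c$ by a factor $1+O(n^{-1/2}\log n)$, since that density is Lipschitz and bounded below.

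The squared Hellinger distance between the product laws is thus $O(n_0(\log n)^2/n)=o(1)$. The outcomes do not enter $\hat h$. We may therefore replace $\hat h$ by $\hat h(\zeta)$, at a total variation cost of $o(1)$.

*The estimators move almost linearly.* By the uniform law of large numbers, the perturbed estimators are consistent, uniformly in $|\zeta|\le R$. With probability tending to one, they are the unique roots of the likelihood equations near $\theta_0$, and the normalised Hessians at these roots are $-\mathcal I+o_P(1)$.

The derivative in $\zeta$ of the stacked likelihood equations, divided by $\sqrt n$, is
$$\frac{n_0}n\big\{\mathbb E[\chi(X_1)\Lambda_1\Lambda_1^\top]+o_P(1)\big\}.$$
Here we used the law of large numbers on $\mathcal J$, and the fact that $W^b$ and $\tilde W^b$ differ in only $O_P(\sqrt n)$ entries. By the implicit function theorem, the map
$$\zeta\mapsto\frac n{n_0}\,\Omega^{-1}\{\hat h(\zeta)-\hat h(0)\}$$
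converges in probability to the identity, in the $C^1$ norm on every ball. By the change of variables formula, the image of the standard normal law under this map converges in probability to the standard normal law in total variation.

*Centring.* The usual expansion of the likelihood equations has remainder $O_P(n^{-1/2})$. Replacing $W^b$ by $\tilde W^b$ in its linear term costs $O_P(n^{-1/4}\log n)$, as the $s_i$ are centred and independent of the multiplicities. Hence
$$\hat h(0)=L_n+L_n'+o_P(n_0/n),\qquad L_n'=\frac1{\sqrt n}\sum_{i\in\mathcal J}\tilde W_i\otimes\mathcal I^{-1}s_i=o_P(1).$$
A vanishing shift of a standard normal law has vanishing total variation cost. Given the sample and all multiplicities, the law of $\hat h(\zeta)$ is therefore within $o_P(1)$ in total variation of that of $L_n+\Xi_n$, where
$$\Xi_n=L_n'+\frac{n_0}n\,\Omega\zeta.$$
This vector has the stated properties. ∎
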